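# A short proof of the Kobayashi–Rieck formula for the growth rate of the tunnel number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Rieck computed the growth rate of the tunnel number of an m-small knot in terms of its bridge indices. We give a short proof of their theorem, for knots in arbitrary compact orientable 3-manifolds. The lower bound comes from untelescoping once, cutting along meridional annuli, and summing one linear inequality.

## 1. Introduction

Let $K$ be a knot in a compact connected orientable 3-manifold $M$. Write $\nu(K)$ for a regular neighbourhood of $K$, $E(K)$ for its exterior, $nK$ for the connected sum of $n$ copies of $K$, and $g(\cdot)$ for Heegaard genus. Put
$$G=g(E(K)),\qquad a_n=g(E(nK)),\qquad s_n=\frac{a_n-nG+n-1}{n-1}.$$
The *growth rate of the tunnel number* is $\operatorname{gr}_t(K)=\limsup s_n$.

The knot is *admissible* if $G>g(M)$. It is *m-small* if $E(K)$ contains no essential surface whose boundary is a nonempty union of meridians. An *$(h,b)$-decomposition* of $K$, where $b\ge1$, is a genus $h$ Heegaard splitting of $M$ such that $K$ meets each side in $b$ simultaneously boundary-parallel arcs. For $1\le i\le G-g(M)$, let $b_i^*$ be the least $b$ for which $K$ has a $(G-i,b)$-decomposition.

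**Theorem** (Kobayashi–Rieck [KR4, Theorem 1.1]). *If $K$ is admissible, then*
$$\operatorname{gr}_t(K)\le \min_i\Big\{1-\frac{i}{b_i^*}\Big\}.$$
*If $K$ is also m-small, then $s_n$ converges and equality holds.*

Put $\lambda=\max_i i/b_i^*$. The theorem follows at once from the two estimates
$$a_n\le nG-\lambda(n-1)+O(1)\qquad\text{for admissible }K, \tag{1}$$
$$a_n\ge nG-\lambda(n-1)\qquad\text{for admissible m-small }K. \tag{2}$$

**Previous work.** The growth rate was introduced in [KR1], where it is shown to be less than $1$ for admissible knots. The bound $a_n\ge nG-(n-1)$ is due to Morimoto and Schultens [MS] for small knots and to Morimoto [M] for m-small knots; see also [KR2].

The only proof of the full theorem that I know is the one in [KR4]. It passes through the Strong Hopf–Haken Annulus Theorem. That result is proved by a double induction using the Swallow Follow Torus Theorem of [KR2], Schultens' analyses of Heegaard splittings of (surface)$\times S^1$ and of graph manifolds, the characteristic submanifold, and uniqueness of prime decompositions of knots. A second induction and an optimization problem then give the formula.

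When $K$ is small as well as m-small, (2) can also be deduced from a superadditivity theorem of Taylor and Tomova [TT2], which rests on their theory of thin position for graphs [TT1].

**What is new.** The contribution of this note is the proof, which uses none of the results just listed. There are two main changes.

* We cut a strongly irreducible Heegaard surface along meridional annuli, where [KR4] cuts along a torus. All intersection curves are then meridians, and no Seifert piece is left over. This removes the case that required Heegaard splittings of graph manifolds. The same argument replaces the Swallow Follow Torus Theorem, and the homology classes of the annuli bound the bridge number from below.
* We prove one linear inequality, (5) below, both sides of which add under gluing along tori. No Heegaard surface has to be rebuilt so as to carry special annuli, and the inductions and the optimization problem disappear.

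Untelescoping and cutting along annuli have long been used to study tunnel numbers [Su, MS, M, SS]. Recognizing a bridge surface by maximal compression, as in Steps 2 and 4 of Section 4, follows [KR3, §2] and [KR4, §8]. The upper bound is a direct form of the construction in [KR4]. We give all these arguments in full. The auxiliary theorems of [KR4] are neither used nor reproved.

## 2. Standard tools

Manifolds and surfaces are compact and orientable. Surfaces are properly embedded and in general position. *Essential* means incompressible, boundary-incompressible and not boundary-parallel.

### Splittings and amalgamation

A *splitting* of a connected 3-manifold $Y$ is a connected surface $S$ such that $Y$ is obtained from $S\times[-1,1]$ by attaching 2- and 3-handles below and above. What remains of $S\times\{-1\}$ and $S\times\{1\}$ after these surgeries is the *lower* and *upper boundary*. Equivalently, $Y$ is built on a collar of the lower boundary by attaching handles in order of index, and $S$ is the level surface after the 1-handles.

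Closed splittings are Heegaard surfaces. A genus $h$ splitting of $E(K)$ whose boundary consists of $2b>0$ meridians is the same thing as an $(h,b)$-decomposition. Indeed, the lower and upper boundary each contain $b$ meridional annuli. Refilling $\nu(K)$ turns their collars into balls, each containing one unknotted arc, and these are the neighbourhoods of the bridge discs.

The *weight* of a surface is $w(S)=-\chi(S)/2$. It equals $g(S)-1$ for a Heegaard surface and $h+b-1$ for an $(h,b)$-decomposition.

A *generalized splitting* of a connected 3-manifold $X$ consists of a closed surface $F$ cutting $X$ into connected *blocks* $N_1,\dots,N_m$, together with a splitting $S_r$ of each $N_r$. Each component of $F$ must lie in the upper boundary of one block and in the lower boundary of a later one. The *weight* of the generalized splitting is $\sum_r w(S_r)-w(F)$.

**Lemma 1** (Amalgamation). *A generalized splitting of $X$ yields a splitting $S$ of $X$ of the same weight, with $\partial S=\bigcup_r\partial S_r$.*

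*Proof.* Stack the handle decompositions of the blocks in order. This builds $X$ on a collar of the union of their lower boundaries with $F$ omitted. By general position, reorder the handles by index, and let $S$ be the level after the 1-handles. For $S$, and for each $S_r$, the Euler characteristic is
$$\chi(\text{lower boundary})+2\,\#\{0\text{-handles}\}-2\,\#\{1\text{-handles}\}.$$
Hence $\chi(S)=\sum_r\chi(S_r)-\chi(F)$. ∎

### Quoted results

A Heegaard splitting $V\cup_\Sigma W$ is *strongly irreducible* if every essential disc in $V$ meets every essential disc in $W$. This includes the case where one side has no essential disc. We quote three general facts, all of which are also used in [KR4].

* **(U)** *Untelescoping* [ST]; see [SS, §2] and [Sc2] for manifolds with boundary. An irreducible 3-manifold $X$ has a generalized splitting of weight $g(X)-1$ in which $F$ is incompressible and has no sphere components, and each $S_r$ is a strongly irreducible Heegaard surface.
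* **(E)** *Essential intersection* [Su, Lemma 6], [SS, §2]. In an irreducible 3-manifold, a strongly irreducible Heegaard surface can be isotoped to meet a given incompressible surface only in curves essential in both.
* **(N)** *No nesting* [Sc1, Lemma 2.2]. If $V\cup_\Sigma W$ is strongly irreducible and an essential curve on $\Sigma$ bounds an embedded disc transverse to $\Sigma$, then it bounds a disc in $V$ or in $W$.

We also use the following classical facts [H, CG, J].

* Heegaard genus is additive under connected sum.
* In a compression body $V$ with no spheres in $\partial_-V$, every sphere bounds a ball, and every other closed connected incompressible surface is parallel to a component of $\partial_-V$.
* An essential surface in (surface)$\times S^1$ is isotopic to a vertical or a horizontal one.
* In an irreducible 3-manifold, a connected incompressible surface with nonempty boundary consisting of essential curves on boundary tori is either essential or a boundary-parallel annulus.

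## 3. The upper bound

**Lemma 2.** *If $K$ has an $(h,b)$-decomposition, then for any knots $L_1,\dots,L_b$,*
$$g\big(E(K\#L_1\#\cdots\#L_b)\big)\le h+\sum_{j=1}^b g(E(L_j)).$$

*Proof.* Let $S$ be the corresponding splitting of $E(K)$, and let $A_1,\dots,A_b$ be the annuli in its upper boundary. For each $j$ take an annulus $B_j$, and glue $B_j\times[-1,1]$ along $\partial B_j\times[-1,1]$ to the two components of $\partial S\times[-1,1]$ adjacent to $A_j$. The resulting manifold has the Heegaard surface $S\cup\bigcup_jB_j$, of weight $h+b-1$. Its upper boundary contains the $b$ tori $A_j\cup(B_j\times\{1\})$.

Glue $E(L_j)$ to the $j$th torus, matching its meridian with the core of $A_j$. The piece $B_j\times[-1,1]$ merely thickens $E(L_j)$, so we have attached each $E(L_j)$ to $E(K)$ along a meridional annulus. With orientations matched, the result is the exterior of the connected sum.

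Give each $E(L_j)$ a minimal genus Heegaard surface with $\partial\nu(L_j)$ in the lower boundary. Lemma 1 gives a Heegaard surface of weight $h+b-1+\sum_j\big(g(E(L_j))-1\big)$, as required. ∎

*Proof of (1).* Choose $i$ and $b=b_i^*$ with $\lambda=i/b$. Apply Lemma 2 with $h=G-i$, $L_1=nK$ and $L_2=\dots=L_b=K$. This gives
$$a_{n+b}\le a_n+b(G-\lambda).$$
So $a_n-n(G-\lambda)$ is nonincreasing on each residue class modulo $b$, and is therefore bounded above. ∎

For the lower bound we need only the following properties of $\lambda$:
$$0\le\lambda\le1,\qquad\text{and}\qquad G\le h+\lambda b\ \text{ for every $(h,b)$-decomposition of }K. \tag{3}$$
Lemma 2 with every $L_j$ the unknot in $S^3$ gives $G\le h+b$. Hence $i\le b_i^*$ and $\lambda\le1$. The second property is trivial if $h\ge G$. If $h=G-i$ with $i\ge1$, then $\lambda b\ge\lambda b_i^*\ge i$.

## 4. Cutting along annuli

Let $Q$ be a connected planar surface with $k+d$ boundary circles, where $k\ge0$ and $d\ge1$. Form $N$ by gluing connected 3-manifolds $Y_1,\dots,Y_k$ to $k$ of the boundary tori $T_1,\dots,T_k$ of $Q\times S^1$. Call the other $d$ circles of $\partial Q$ *free*, and call the circles $\{\mathrm{pt}\}\times S^1$ *fibres*. Let $N=V\cup_\Sigma W$ be a Heegaard splitting.

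**Proposition 3.**

(a) *We have $g(\Sigma)\ge d-1$.*

(b) *Suppose that $k\ge1$, that $N$ is irreducible, that $\Sigma$ is strongly irreducible, and that for each $j$:*

* *(i) $T_j$ is incompressible and not boundary-parallel in $N$;*
* *(ii) every connected incompressible surface in $Y_j$ whose boundary is a nonempty union of fibres is a boundary-parallel annulus.*

*Then $k=1$, and $Y_1$ has a splitting $S$ with $w(S)=w(\Sigma)$ whose boundary consists of $2b>0$ fibres, where $b\ge d-1$. Moreover, $S$ and $\Sigma$ divide $\partial Y_1\setminus T_1$ into lower and upper boundary in the same way.*

*Proof.* Choose $d-1$ disjoint arcs in $Q$ joining the free circles in a chain. Their union does not separate $Q$. If $k\ge1$, add $k-1$ further disjoint arcs with ends on the free circles, so that $Q$ is cut into $k$ annuli, one around each non-free circle. Let $\mathcal A$ be the union of the annuli (arc)$\times S^1$.

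The first $d-1$ annuli define linearly independent classes in $H^1(N;\mathbb Q)$, since their union does not separate $N$. The restriction $H^1(N;\mathbb Q)\to H^1(\Sigma;\mathbb Q)$ is injective, since $N$ is obtained from $\Sigma\times[-1,1]$ by attaching 2- and 3-handles. So, for any transverse position of $\Sigma$,
$$\text{the curves of }\Sigma\cap\mathcal A\text{ span a subspace of }H_1(\Sigma;\mathbb Q)\text{ of dimension at least }d-1. \tag{4}$$
These curves are disjoint, which proves (a).

Now assume the hypotheses of (b). Cutting $N$ along $\mathcal A$ leaves the manifolds $Y_j$ with collars added along the $T_j$. We absorb these collars, and call the pieces $Y_j$ and their new boundary tori $T_j$.

By (i), no torus isotopic to $T_j$ lies in $V$ or in $W$. This has three consequences. First, $\Sigma$ meets $\mathcal A$. Second, neither $V$ nor $W$ is a ball or a collar, so each contains an essential disc. Third:

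> $(*)$ The solid tori cut off from $Y_j$ by disjoint annuli parallel into $T_j$ cannot together contain $\Sigma\cap Y_j$.

Indeed, such solid tori are nested or disjoint, so they lie in a collar of $T_j$, whose inner boundary would miss $\Sigma$.

The annuli $\mathcal A$ are incompressible by (i). Using (E), isotope $\Sigma$ so that every curve of $\Sigma\cap\mathcal A$ is essential in both surfaces, with as few curves as possible. These curves are fibres, up to isotopy. Let $\Sigma'$ be $\Sigma$ cut along $\mathcal A$.

**Step 1. Each of $V$ and $W$ contains an essential disc disjoint from $\mathcal A$.**

Take an essential disc $D\subset V$ meeting $\mathcal A$ minimally. The components of $\mathcal A\cap V$ are incompressible annuli. By innermost circle and outermost arc surgeries, $D$ meets them only in spanning arcs.

If there are any such arcs, one that is outermost in $D$ gives a boundary compression of a component $B$ of $\mathcal A\cap V$. This turns $B$ into a disc that can be pushed off $\mathcal A$. That disc is essential: otherwise $B$ would be parallel into $\Sigma$, and pushing $\Sigma$ across $B$ would reduce $|\Sigma\cap\mathcal A|$. The same argument applies to $W$.

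Let $\Delta_V$ be a maximal family of disjoint essential discs of $V$ that miss $\mathcal A$ and have pairwise non-parallel boundaries in $\Sigma'$. Define $\Delta_W$ likewise. Both families are nonempty, and every disc of one meets every disc of the other. Hence all their boundaries lie in a single component $S$ of $\Sigma'$.

**Step 2. If $\Sigma'$ is compressed along $\Delta_V$, no component $R$ of the result has a compressing disc in $N$. The same holds for $\Delta_W$.**

Suppose that $\gamma$ bounds a compressing disc for $R$. Slide $\gamma$ off the scars of the compressions, so that $\gamma\subset\Sigma'\setminus\partial\Delta_V$. Since $\gamma$ is essential in $R$, it neither bounds a disc in $\Sigma'$ nor is parallel in $\Sigma'$ to a curve of $\partial\Delta_V$. It is also essential in $\Sigma$, because the curves of $\Sigma\cap\mathcal A$ are.

By (N), $\gamma$ bounds a disc in $V$ or $W$. Since $\gamma$ misses the nonempty family $\Delta_V$, strong irreducibility puts this disc in $V$. Innermost circle surgeries make it disjoint from $\mathcal A\cup\Delta_V$, contradicting maximality.

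**Step 3. Counting.**

The components of $\Sigma'$ other than $S$ have nonempty boundary and are untouched by the compressions. By Step 2 and (ii), they are boundary-parallel annuli. By $(*)$, every $Y_j$ must contain $S$. So $k=1$, and we write $Y=Y_1$ and $T=T_1$.

The complement of $S$ in $\Sigma$ consists of $b$ annuli, where $2b=|\partial S|>0$. Hence $w(S)=w(\Sigma)$. Every curve of $\Sigma\cap\mathcal A$ is a core of one of these $b$ annuli, so (4) gives $b\ge d-1$.

**Step 4. $S$ is a splitting of $Y$.**

Let $C$ be a regular neighbourhood of $S\cup\Delta_V\cup\Delta_W$ in $Y$. It is $S\times[-1,1]$ with 2-handles attached on both sides. Step 2 applies to each component $R$ of the frontier of $C$ in $Y$. We show that, on the side away from $C$, the surface $R$ bounds a ball or is parallel into $\partial Y$.

If $R$ has boundary, it is a boundary-parallel annulus by (ii). It is disjoint from the annuli $\Sigma'\setminus S$. By $(*)$, the solid torus it cuts off does not contain $C$.

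If $R$ is closed, it lies in one compression body, say $V$. There it bounds a ball or cobounds a product with a component of $\partial_-V$. This region misses $\Sigma$, so it does not contain $C$. It also misses $T$, because $T$ is connected, misses $R$ and meets $\Sigma$. So the region lies in $Y$.

Thus $Y$ is obtained from $C$ by adding 3-handles and collars, and $S$ is a splitting. The closed components of its boundary on the $V$ side lie in $\partial_-V$, and likewise for $W$. This gives the last assertion. ∎

## 5. The lower bound

We prove (2) for every admissible m-small knot $K$ and every number $\lambda$ satisfying (3). We may assume $n\ge2$.

### Reduction to an irreducible exterior

Write $E(K)=E(K_0)\#M'$, where $E(K_0)$ is the prime summand containing $\partial\nu(K)$. Here $K_0$ is a knot in a manifold $M_0$ with $M=M_0\#M'$, and $E(K_0)$ is irreducible.

The knot $K_0$ is m-small, since an essential surface stays essential after a connected sum performed away from it. Additivity of genus shows that $K_0$ is admissible and that
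$$a_n=g(E(nK_0))+n\,g(M').$$
An $(h,b)$-decomposition of $K_0$ gives an $(h+g(M'),b)$-decomposition of $K$, so $\lambda$ satisfies (3) for $K_0$. Passing to $K_0$ lowers both sides of (2) by $n\,g(M')$. We may therefore assume that $E(K)$ is irreducible.

Admissibility excludes $E(K)\cong T^2\times I$. If $E(K)$ is a solid torus, admissibility makes $K$ the unknot in $S^3$. Its $(0,1)$-decomposition forces $\lambda=1$, and (2) reads $1\ge1$.

So we may assume that $\partial\nu(K)$ is incompressible. By m-smallness, every connected incompressible surface in $E(K)$ with nonempty meridional boundary is a boundary-parallel annulus.

### Cutting into pieces

The exterior of $nK$ has the usual decomposition
$$X=E(nK)=(P\times S^1)\cup X_1\cup\dots\cup X_n.$$
Here $P$ is a planar surface with $n+1$ boundary circles. Each $X_j$ is a copy of $E(K)$, glued along a torus $T_j$ so that its meridians are fibres. The $T_j$ are incompressible and $X$ is irreducible.

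By (U), choose a generalized splitting of $X$ of weight $a_n-1$, with incompressible $F$ and strongly irreducible Heegaard surfaces in the blocks. Isotope it so that $F$ meets $\bigcup_jT_j$ minimally.

Suppose this intersection is nonempty. Then the pieces of $F$ with boundary are essential. Such a piece in $P\times S^1$ misses the boundary torus $\partial\nu(nK)$, so it is not horizontal and must be vertical. An adjacent piece in some $X_j$ is then essential and meridional, contrary to m-smallness.

So $F$ misses every $T_j$. Push into $P\times S^1$ all components of $F\cap X_j$ that are parallel to $T_j$. After an isotopy, $F\cap(P\times S^1)=\Gamma\times S^1$ for a possibly empty family $\Gamma$ of disjoint circles in $P$, none bounding a disc.

Let $Q$ be a component of $P$ cut along $\Gamma$. Let $Z_Q$ be the union of $Q\times S^1$ with those $X_j$ attached to it, and let $k=k_Q$ be their number. Then $Q$ has $k+d$ boundary circles with $d\ge1$, and
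$$-\chi(Q)=k+d-2\ge0.$$
The manifold $Z_Q$ inherits a generalized splitting, of weight $w_Q$ say. We claim that
$$w_Q\ \ge\ k_Q\,(G-1)-(1-\lambda)\,\chi(Q). \tag{5}$$

This proves (2). Tori have weight zero, so $\sum_Qw_Q=a_n-1$. Also $\sum_Qk_Q=n$ and $\sum_Q\chi(Q)=\chi(P)=1-n$. Summing (5) gives
$$a_n-1\ge n(G-1)+(1-\lambda)(n-1),$$
which is (2).

### Proof of (5)

**Case 1: $k=0$.** Here $Z_Q=Q\times S^1$ is a single block. Proposition 3(a) gives
$$w_Q\ge d-2=-\chi(Q)\ge-(1-\lambda)\chi(Q).$$

**Case 2: $k=d=1$.** Here $Z_Q\cong E(K)$ and $\chi(Q)=0$. Lemma 1 gives $w_Q\ge G-1$.

**Case 3: $k\ge1$ and $\chi(Q)<0$.** Number the summands in $Z_Q$ as $X_1,\dots,X_k$. Let $N$ be the block containing $Q\times S^1$, let $\Sigma$ be its Heegaard surface, and put $Y_j=N\cap X_j$. The block $N$ is irreducible, because $X$ is irreducible and $F$ is incompressible. We check the other hypotheses of Proposition 3(b).

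(i) The incompressible torus $T_j$ separates $N$, and neither side is $T^2\times I$. The side containing $Q\times S^1$ has nonabelian fundamental group. If $Y_j$ were a product, then either $X_j\cong T^2\times I$ or a component of $F\cap X_j$ would be parallel to $T_j$. We have excluded both.

(ii) A connected incompressible surface in $Y_j$ with nonempty meridional boundary is incompressible in $X_j$, since $F$ is incompressible. So it is a boundary-parallel annulus in $X_j$. The solid torus it cuts off can contain no component of $F$, and hence lies in $Y_j$.

Proposition 3(b) now gives $k=1$ and a splitting $S$ of $Y_1$ with $w(S)=w(\Sigma)$. Its boundary consists of $2b>0$ meridians, where
$$b\ge d-1=-\chi(Q).$$
Replace the block $(N,\Sigma)$ by $(Y_1,S)$ and keep the other blocks of $Z_Q$. By the last assertion of Proposition 3(b), this is a generalized splitting of $X_1\cong E(K)$, and its weight is still $w_Q$. Lemma 1 turns it into an $(h,b)$-decomposition of $K$ with $h+b-1=w_Q$. By (3),
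$$w_Q=(h+\lambda b-1)+(1-\lambda)b\ \ge\ G-1-(1-\lambda)\chi(Q).$$

This proves (5), hence (2), and together with (1) the Theorem. ∎
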